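\documentclass{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\medrf}{f_{\infty,n}^{\mathrm{MedRF}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Why is interpolation benign for median forests? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A fully grown median tree predicts with a single noisy label, so it cannot be consistent. Arnould, Boyer and Scornet showed that averaging such trees over their splitting directions restores consistency without any resampling, although the forest still interpolates the data. We give a short, self-contained proof of their risk bound, with smaller constants. Each leaf is enclosed in a box whose sides are products of independent Beta variables, and the moments of these products telescope. The resulting inequality controls both the bias and the variance. It also shows that the rate $(\log n)^{-(d-1)/2}$ is exact.
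\end{abstract}

\section{Introduction}

The trees of a Random Forest \citep[RF,][]{breiman2001random} are often grown until each leaf holds one observation. If every tree uses the whole sample, the forest then reproduces the training labels exactly. Such a perfect fit need not prevent learning, as is known for linear regression \citep{bartlett2020benign} and for smoothing with singular kernels \citep{devroye1998hilbert,belkin2019does}.

For deep forests, the outcome depends on how the trees are randomized. Small subsamples make fully grown quantile and median forests consistent \citep{scornet2016asymptotics,duroux2018impact}, whereas deep forests with the usual bootstrap are inconsistent in dimension one \citep{chetverikov2026}. Both forms of resampling destroy interpolation. \citet[Theorem~5.1]{arnould2023} dispensed with resampling: for the Median RF, the random choice of splitting directions alone drives the risk to zero.

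Their proof is the only one we know of. It follows the cell of a query point down the tree to bound the bias, and the cell of a training point to bound the variance. The branch taken by either point depends on the cuts. Moreover, a cut lies halfway between two observations, so the observations in a cell are not independent and uniform given that cell. This leads to two long recursions with error terms, supported by a lemma on spacings. We show that all three can be avoided.

\medskip
\noindent\textbf{Contributions and outline}
The model is recalled in Section~\ref{sec:setting}. We then obtain the following.
\begin{itemize}
\item Consistency (Section~\ref{sec:consistency}). We derive the theorem of \citet{arnould2023}, under the same assumptions, from one moment inequality for the leaves of one tree.
\item Exact rate (Section~\ref{sec:rate}). As a by-product, the same inequality gives a matching lower bound on the risk.
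\end{itemize}
Complete proofs are in Appendix~\ref{sec:proofs}. They invoke no earlier result on forests.

\section{Setting}
\label{sec:setting}

\paragraph{Framework}
Let $X$ be uniform on $[0,1]^d$ and let $Y=f^\star(X)+\varepsilon$, where $\E[\varepsilon\mid X]=0$ and $\mathbb{V}[\varepsilon\mid X]\le\sigma^2$ almost surely. The sample $\mathcal D_n$ consists of $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, independent of $(X,Y)$. An estimator $f_n$ has \emph{excess risk} $\mathcal R(f_n)=\E[(f_n(X)-f^\star(X))^2]$. It is \emph{consistent} if this risk tends to $0$, and it \emph{interpolates} if $f_n(X_i)=Y_i$ almost surely for every $i$. We write $\mu$ for the Lebesgue measure and $x^{(\ell)}$ for the $\ell$-th coordinate of $x$.

\paragraph{Estimator}
As in \citep[Theorem~5.1]{arnould2023}, the sample size is a power of two: $n=2^k$ with $k\ge1$. The random variable $\Theta$, independent of $(X,\mathcal D_n)$, assigns independent uniform directions in $\{1,\dots,d\}$ to the internal nodes of the complete binary tree of depth $k$. The root cell is $[0,1]^d$. Suppose that a cell holds $2m$ sample points, whose coordinates in the assigned direction are $Z_{(1)}<\dots<Z_{(2m)}$ (ties have probability zero). It is then cut along this direction at
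\[
\tfrac12\big(Z_{(m)}+Z_{(m+1)}\big),
\]
the cut itself being given to the left child. Each of the $n$ leaves holds exactly one sample point, and the tree prediction $f_n(x,\Theta)$ is the label found in the leaf of $x$. The \emph{infinite Median RF} is
\[
\medrf(x)=\E_\Theta[f_n(x,\Theta)],
\]
where $\E_\Theta$ integrates over $\Theta$ only. It interpolates because every tree does.

\section{Median RF}

\subsection{Consistency}
\label{sec:consistency}

In a centered tree, which cuts each cell into two equal halves, a side that has been cut $K_\ell$ times has length $2^{-K_\ell}$. The bias and the variance are then governed by the counts $K_1,\dots,K_d$. We show that passing to median cuts costs only an absolute constant in the relevant moments, whatever the depth and the dimension. This gives the following bound.

\begin{theorem}
\label{th:main}
Let $d\ge1$ and $n=2^k$ with $k\ge1$. If the partial derivatives of $f^\star$ are bounded, then
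\[
\mathcal R\big(\medrf\big)\le
24\Big(\sum_{\ell=1}^d\|\partial_\ell f^\star\|_\infty\Big)^2\Big(1-\frac1{2d}\Big)^{2k}
+3\big(4\sqrt d\big)^d\sigma^2\,k^{-(d-1)/2}.
\]
In particular, with $C_1=24$ and $C_{2,d}=3(4\sqrt d)^d$,
\begin{equation}
\label{eq:abs}
\mathcal R\big(\medrf\big)\le
C_1d\Big(\sum_{\ell=1}^d\|\partial_\ell f^\star\|_\infty^2\Big)\Big(1-\frac3{4d}\Big)^{\log_2n}
+\sigma^2C_{2,d}(\log_2n)^{-(d-1)/2},
\end{equation}
and the infinite interpolating Median RF is consistent for every $d\ge2$.
\end{theorem}

Inequality \eqref{eq:abs} is the bound of \citet{arnould2023}, who obtain it for $n\ge16$ with $C_1>10^{35}$ and $C_{2,d}=2\big(32e^{5/(\sqrt2-1)}\sqrt d\big)^d$. The condition $d\ge2$ for consistency is implicit in their statement. It is necessary in the presence of noise, since for $d=1$ the forest is the nearest neighbor rule.

Three observations shorten the proof.
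\begin{enumerate}
\item \emph{The bias and the variance are bounded by sums over all leaves.} A leaf can therefore be addressed by a fixed sequence of left and right turns, and we never condition on the position of a point.
\item \emph{Moving each cut outward to the next observation gives exact independence.} Along a fixed path, the enlarged cells shrink by independent Beta factors whose moments telescope (Lemma~\ref{lem:moments}). No error terms arise.
\item \emph{The joint law of two trees is not needed.} The variance involves the overlap of leaves from two trees grown on the same sample. In \citep{arnould2023} its expectation is factorized over the coordinates, by an appeal to conditional independence. Here the inequality $2ab\le a^2+b^2$ reduces it to one tree at a time.
\end{enumerate}

Several ingredients come from earlier work. Beta laws for successive cuts through sample points go back to the statistically equivalent blocks of \citet{wald1943} and \citet{tukey1947}. \citet{duroux2018impact} use products of Beta variables for a different median tree, which cuts at an observation and discards it. The interval between the observations just outside a cell already appears in the spacing lemma of \citep{arnould2023}. We use one direction per level of the tree, as \citet{iakovidis2024} do for centered kernel forests. Expressing the variance through two trees follows \citet{biau2012analysis}. Its reduction to the multinomial quantity of Lemma~\ref{lem:multinomial} is due to \citet{klusowski2021sharp}, as is the gain in the bias from averaging over directions before squaring. Lemma~\ref{lem:multinomial} is itself his estimate up to the constant, and we include a proof for completeness.

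\subsection{Exact rate of convergence}
\label{sec:rate}

For fixed $d$ and $\sigma>0$, the logarithmic term dominates in Theorem~\ref{th:main}. This term has the correct order.

\begin{proposition}
\label{prop:lower}
In the setting of Theorem~\ref{th:main}, assume that $\mathbb V[\varepsilon\mid X]=\sigma^2$ almost surely. Then
\[
\mathcal R\big(\medrf\big)\ge\big(100\sqrt d\big)^{-d}\sigma^2(\log_2n)^{-(d-1)/2}.
\]
\end{proposition}

A comment following the theorem in \citep{arnould2023} suggests that, for $\log_2n\ge d$, the upper bound could be lowered to the order $(\log n)^{-(d-1)}$ of the lower bound of \citet{lin2006random}. Proposition~\ref{prop:lower} rules this out for every $d\ge2$.

\section{Conclusion}

The leaves of a median tree are never empty, and the moments of their sides are at most a constant times those of a centered tree. These two facts explain why the Median RF can both interpolate and be consistent. Random directions produce about $(\log n)^{(d-1)/2}$ typical leaf shapes, and up to a factor depending on $d$, the forest divides the noise variance by this number. The argument relies on a uniform design and on cuts that ignore the labels, so it does not cover Breiman's forest.

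\begin{thebibliography}{99}

\bibitem[Arnould et~al.(2023)]{arnould2023}
L.~Arnould, C.~Boyer and E.~Scornet.
Is interpolation benign for random forest regression?
In \emph{AISTATS}, PMLR 206, 2023. arXiv:2202.03688.

\bibitem[Bartlett et~al.(2020)]{bartlett2020benign}
P.~L. Bartlett, P.~M. Long, G.~Lugosi and A.~Tsigler.
Benign overfitting in linear regression.
\emph{Proceedings of the National Academy of Sciences}, 117, 2020.

\bibitem[Belkin et~al.(2019)]{belkin2019does}
M.~Belkin, A.~Rakhlin and A.~B. Tsybakov.
Does data interpolation contradict statistical optimality?
In \emph{AISTATS}, 2019.

\bibitem[Biau(2012)]{biau2012analysis}
G.~Biau.
Analysis of a random forests model.
\emph{Journal of Machine Learning Research}, 13, 2012.

\bibitem[Breiman(2001)]{breiman2001random}
L.~Breiman.
Random forests.
\emph{Machine Learning}, 45, 2001.

\bibitem[Chetverikov et~al.(2026)]{chetverikov2026}
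D.~Chetverikov, A.~Shaikh and D.~Wilhelm.
Inconsistency of deep random forests.
arXiv:2612.06569, 2026.

\bibitem[Devroye et~al.(1998)]{devroye1998hilbert}
L.~Devroye, L.~Gy\"orfi and A.~Krzy\.zak.
The Hilbert kernel regression estimate.
\emph{Journal of Multivariate Analysis}, 65, 1998.

\bibitem[Duroux and Scornet(2018)]{duroux2018impact}
R.~Duroux and E.~Scornet.
Impact of subsampling and tree depth on random forests.
\emph{ESAIM: Probability and Statistics}, 22, 2018. arXiv:1603.04261.

\bibitem[Iakovidis and Arcozzi(2024)]{iakovidis2024}
I.~Iakovidis and N.~Arcozzi.
A simplified directional KeRF algorithm.
arXiv:2407.04042, 2024.

\bibitem[Klusowski(2021)]{klusowski2021sharp}
J.~M. Klusowski.
Sharp analysis of a simple model for random forests.
In \emph{AISTATS}, 2021. arXiv:1805.02587.

\bibitem[Lin and Jeon(2006)]{lin2006random}
Y.~Lin and Y.~Jeon.
Random forests and adaptive nearest neighbors.
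\emph{Journal of the American Statistical Association}, 101, 2006.

\bibitem[Scornet(2016)]{scornet2016asymptotics}
E.~Scornet.
On the asymptotics of random forests.
\emph{Journal of Multivariate Analysis}, 146, 2016.

\bibitem[Tukey(1947)]{tukey1947}
J.~W. Tukey.
Non-parametric estimation II. Statistically equivalent blocks and tolerance regions: the continuous case.
\emph{Annals of Mathematical Statistics}, 18, 1947.

\bibitem[Wald(1943)]{wald1943}
A.~Wald.
An extension of Wilks' method for setting tolerance limits.
\emph{Annals of Mathematical Statistics}, 14, 1943.

\end{thebibliography}

\appendix

\section{Proofs}
\label{sec:proofs}

\subsection{Notations}

For $\theta\in\{1,\dots,d\}^k$, let $T_\theta$ be the median tree whose $j$-th cut, on every branch, has direction $\theta_j$. Let $A_i(\theta)$ be its leaf containing $X_i$. We write $\E_\theta$ for the uniform average over $\theta$, and $\E$ for the expectation over $(X,\mathcal D_n)$.

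Fix the sample and a point $x$. In the tree built from $\Theta$, the $k$ directions met by $x$ are independent and uniform: each node on its path is determined by the earlier directions and carries a fresh draw. When these directions form the sequence $\theta$, the leaf of $x$ is the same as in $T_\theta$. Hence
\begin{equation}
\label{eq:weights}
\medrf(x)=\sum_{i=1}^nW_i(x)Y_i,
\qquad W_i(x)=\E_\theta\big[\ind{x\in A_i(\theta)}\big],
\qquad \sum_{i=1}^nW_i(x)=1 .
\end{equation}

Let $K_\ell=\#\{j:\theta_j=\ell\}$. For uniform $\theta$, the vector $K=(K_1,\dots,K_d)$ is multinomial with $k$ trials and equal probabilities. Write the length of the $\ell$-th side of $A_i(\theta)$ as $2^{-K_\ell}\rho_{i,\ell}(\theta)$, which defines the \emph{normalized side} $\rho_{i,\ell}(\theta)$. Since $\sum_\ell K_\ell=k$, we have $\mu(A_i(\theta))=\frac1n\prod_\ell\rho_{i,\ell}(\theta)$.

\subsection{Preliminary results}

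\begin{lemma}[Moments of the leaves]
\label{lem:moments}
For every $\theta$ and all integers $0\le p_1,\dots,p_d\le p$,
\[
\E\Big[\frac1n\sum_{i=1}^n\prod_{\ell=1}^d\rho_{i,\ell}(\theta)^{p_\ell}\Big]\le(p+1)!\,.
\]
\end{lemma}

\begin{proof}
The sum counts each leaf once, so it can be indexed by the $n$ sequences of $k$ left or right turns. Fix one such sequence. Let $L_0\supset\dots\supset L_k$ be the cells along it, so that $L_j$ holds $n_j=n2^{-j}$ sample points, and let $\rho_1,\dots,\rho_d$ be the normalized sides of $L_k$. It suffices to prove that $\E[\prod_\ell\rho_\ell^{p_\ell}]\le(p+1)!$.

\emph{Enlarging the cells.} Set $B_0=[0,1]^d$. At step $j$, put $m=n_j$ and let $Z_{(1)}<\dots<Z_{(2m)}$ be the $\theta_j$-th coordinates of the sample points in $L_{j-1}$. Define
\[
B_j=\begin{cases}
B_{j-1}\cap\{x:x^{(\theta_j)}\le Z_{(m+1)}\}&\text{for a left turn,}\\
B_{j-1}\cap\{x:x^{(\theta_j)}\ge Z_{(m)}\}&\text{for a right turn.}
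\end{cases}
\]
The actual cut lies between $Z_{(m)}$ and $Z_{(m+1)}$, so $L_j\subset B_j$ for all $j$. Step $j$ multiplies the $\theta_j$-th side of the box by $U_j=\mu(B_j)/\mu(B_{j-1})$ and leaves the other sides unchanged. Therefore
\begin{equation}
\label{eq:enclose}
\rho_\ell\le\prod_{j:\,\theta_j=\ell}2U_j .
\end{equation}

\emph{Law of the factors.} The variables $U_1,\dots,U_j$ determine $B_j$. We claim that, given these variables, the sample points of $L_j$, listed by increasing index, are independent and uniform on $B_j$. This is true for $j=0$. Assume it for $j-1$ and condition on $U_1,\dots,U_{j-1}$. Rescale $B_{j-1}$ to the unit cube, reflecting coordinate $\theta_j$ if the turn is to the right. The joint density of $U_j$ and of the $m$ retained points, at $(u,z_1,\dots,z_m)$, is
\[
\binom{2m}{m}\,m\,(1-u)^{m-1}\prod_{s=1}^m\ind{z_s^{(\theta_j)}<u}
=\frac{(2m)!}{m!\,(m-1)!}\,u^m(1-u)^{m-1}\times\prod_{s=1}^m\frac{\ind{z_s^{(\theta_j)}<u}}{u}.
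\]
Indeed, we choose the $m$ retained points, then the point with coordinate $u$, and the other $m-1$ points must lie beyond $u$. The right-hand side is a $\mathrm{Beta}(m+1,m)$ density times the density of $m$ independent uniform points in the new box. This proves the claim. It also shows that $U_j\sim\mathrm{Beta}(n_j+1,n_j)$, independently of $U_1,\dots,U_{j-1}$.

\emph{Telescoping.} By the formula for Beta moments and $n_{j-1}=2n_j$, for any integer $0\le q\le p$,
\[
\E\big[(2U_j)^q\big]=\prod_{r=1}^q\frac{2(n_j+r)}{2n_j+r}
=\prod_{r=1}^q\frac{1+r/n_j}{1+r/n_{j-1}}
\le\prod_{r=1}^p\frac{1+r/n_j}{1+r/n_{j-1}},
\]
since every factor is at least $1$. As $n_0=n$ and $n_k=1$, independence and \eqref{eq:enclose} give
\[
\E\Big[\prod_{\ell=1}^d\rho_\ell^{p_\ell}\Big]
\le\prod_{r=1}^p\prod_{j=1}^k\frac{1+r/n_j}{1+r/n_{j-1}}
=\prod_{r=1}^p\frac{1+r}{1+r/n}\le(p+1)!\,.\qedhere
\]
\end{proof}

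\begin{lemma}[Two trees rarely have similar counts]
\label{lem:multinomial}
Let $K,K'$ be the count vectors of two independent uniform sequences $\theta,\theta'$. Then
\[
\E_{\theta,\theta'}\big[2^{-\|K-K'\|_1/2}\big]\le\tfrac12\big(4\sqrt d\big)^dk^{-(d-1)/2}.
\]
\end{lemma}

\begin{proof}
Let $P_\lambda(s)=e^{-\lambda}\lambda^s/s!$ be the Poisson weights. Fourier inversion and the bound $1-\cos t\ge2t^2/\pi^2$ on $[-\pi,\pi]$ give
\[
P_\lambda(s)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\lambda(1-\cos t)}\,dt\le\sqrt{\frac{\pi}{8\lambda}}\le\frac2{3\sqrt\lambda}.
\]
Stirling's bound $k!\le3\sqrt k\,(k/e)^k$ gives $P_k(k)\ge1/(3\sqrt k)$. Thus every possible value $v$ of $K$ satisfies
\[
\P_\theta(K=v)=\frac{\prod_\ell P_{k/d}(v_\ell)}{P_k(k)}\le3\Big(\frac{2\sqrt d}3\Big)^dk^{-(d-1)/2}.
\]
Such a $v$ is determined by its first $d-1$ coordinates. Hence, whatever the value of $K'$,
\[
\sum_v2^{-\|v-K'\|_1/2}\le\Big(\sum_{z\in\mathbb Z}2^{-|z|/2}\Big)^{d-1}=(3+2\sqrt2)^{d-1}\le6^{d-1}.
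\]
Multiplying the last two bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} (Consistency)}

Given $X,X_1,\dots,X_n$, the weights $W_i(X)$ in \eqref{eq:weights} are fixed, and the errors $\varepsilon_i=Y_i-f^\star(X_i)$ are independent and centered, with variances at most $\sigma^2$. Therefore
\begin{equation}
\label{eq:decomposition}
\mathcal R\big(\medrf\big)\le
\underbrace{\E\Big[\Big(\sum_iW_i(X)\big(f^\star(X_i)-f^\star(X)\big)\Big)^2\Big]}_{\mathcal B}
+\sigma^2\,\underbrace{\E\Big[\sum_iW_i(X)^2\Big]}_{\mathcal V},
\end{equation}
with equality if $\mathbb V[\varepsilon\mid X]=\sigma^2$.

\paragraph{Controlling the bias}
Fix $\theta$, and let $I=I(X,\theta)$ be the index such that $X\in A_I(\theta)$. Integrating over $X$ and applying Lemma~\ref{lem:moments} with $p=3$, we get
\begin{equation}
\label{eq:side}
\E\big[\rho_{I,\ell}(\theta)^2\big]
=\E\Big[\sum_i\mu(A_i(\theta))\,\rho_{i,\ell}(\theta)^2\Big]
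=\E\Big[\frac1n\sum_i\rho_{i,\ell}(\theta)^3\prod_{h\ne\ell}\rho_{i,h}(\theta)\Big]\le24 .
\end{equation}
Since $X$ and $X_I$ lie in the same leaf,
\[
\Big|\sum_iW_i(X)\big(f^\star(X_i)-f^\star(X)\big)\Big|
=\big|\E_\theta[f^\star(X_I)-f^\star(X)]\big|
\le\sum_\ell\|\partial_\ell f^\star\|_\infty\,\E_\theta\big[2^{-K_\ell}\rho_{I,\ell}(\theta)\big].
\]
The triangle inequality in $L^2$, together with \eqref{eq:side} and $K_\ell\sim\mathrm{Bin}(k,1/d)$, yields
\begin{equation}
\label{eq:bias}
\sqrt{\mathcal B}\le\sqrt{24}\sum_\ell\|\partial_\ell f^\star\|_\infty\,\E_\theta\big[2^{-K_\ell}\big]
=\sqrt{24}\,\Big(1-\frac1{2d}\Big)^k\sum_\ell\|\partial_\ell f^\star\|_\infty .
\end{equation}

\paragraph{Controlling the variance}
Writing $W_i(X)^2$ as an average over two sequences $\theta,\theta'$ and integrating over $X$, we have
\[
\mathcal V=\E_{\theta,\theta'}\,\E\Big[\sum_i\mu\big(A_i(\theta)\cap A_i(\theta')\big)\Big].
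\]
Fix $\theta,\theta'$ and let $S=\{\ell:K_\ell\ge K'_\ell\}$. This set depends neither on $i$ nor on the sample. Bound the $\ell$-th side of the intersection by that of $A_i(\theta)$ if $\ell\in S$, and by that of $A_i(\theta')$ otherwise. Since $\sum_\ell\max(K_\ell,K'_\ell)=k+\|K-K'\|_1/2$,
\begin{align*}
\mu\big(A_i(\theta)\cap A_i(\theta')\big)
&\le\frac{2^{-\|K-K'\|_1/2}}{n}\prod_{\ell\in S}\rho_{i,\ell}(\theta)\prod_{\ell\notin S}\rho_{i,\ell}(\theta')\\
&\le\frac{2^{-\|K-K'\|_1/2}}{2n}\Big(\prod_{\ell\in S}\rho_{i,\ell}(\theta)^2+\prod_{\ell\notin S}\rho_{i,\ell}(\theta')^2\Big).
\end{align*}
Each of the two terms involves a single tree. Sum over $i$, apply Lemma~\ref{lem:moments} with $p=2$ to each term, and then use Lemma~\ref{lem:multinomial}:
\begin{equation}
\label{eq:variance}
\mathcal V\le6\,\E_{\theta,\theta'}\big[2^{-\|K-K'\|_1/2}\big]\le3\big(4\sqrt d\big)^dk^{-(d-1)/2}.
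\end{equation}

Inserting \eqref{eq:bias} and \eqref{eq:variance} into \eqref{eq:decomposition} gives the first bound of the theorem. Inequality \eqref{eq:abs} follows from the Cauchy--Schwarz inequality and $(1-\frac1{2d})^2\le1-\frac3{4d}$. For $d\ge2$, both of its terms tend to $0$. \qed

\subsection{Proof of Proposition~\ref{prop:lower} (Exact rate)}

Here \eqref{eq:decomposition} is an equality, so it suffices to bound $\mathcal V$ from below. Let $\mathcal K$ be the set of possible values $v$ of $K$ with $\max_\ell|v_\ell-k/d|\le2\sqrt k$. It has at most $(5\sqrt k)^{d-1}$ elements. With $t=10\sqrt d$, define
\[
G=\bigcup_{v\in\mathcal K}\ \prod_{\ell=1}^d\big[-t2^{-v_\ell},\,t2^{-v_\ell}\big],
\qquad\text{so that}\qquad
n\mu(G)\le(5\sqrt k)^{d-1}(2t)^d=\tfrac15\big(100\sqrt d\big)^dk^{(d-1)/2}.
\]
Draw $\theta$ uniformly, independently of $(X,\mathcal D_n)$. Each $K_\ell$ has variance at most $k/d$, so Chebyshev's inequality gives $\P(K\notin\mathcal K)\le1/4$. By \eqref{eq:side} and Markov's inequality, $\P(\max_\ell\rho_{I,\ell}(\theta)>t)\le24d/t^2\le1/4$. Outside these two events, $X-X_I\in G$. By the Cauchy--Schwarz inequality,
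\[
\frac12\le\P(X-X_I\in G)=\E\Big[\sum_iW_i(X)\ind{X-X_i\in G}\Big]
\le\Big(\mathcal V\sum_i\P(X-X_i\in G)\Big)^{1/2}\le\sqrt{\mathcal V\,n\mu(G)} .
\]
Hence $\mathcal V\ge1/(4n\mu(G))\ge(100\sqrt d)^{-d}k^{-(d-1)/2}$. \qed

\end{document}
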